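# Lifetime of generalized hydrodynamics for trapped hardcore bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study $N$ hardcore bosons in a one-dimensional single-well trap, started from a wavelet state or from the ground state of another trap. We prove that the reduced density matrices of microscopic intervals converge to the generalized Gibbs states predicted by generalized hydrodynamics (GHD), force term included, and we determine how long this remains true. In every anharmonic polynomial trap it holds at all times up to any fixed power of $N$. On the same time scales, the conserved charges follow GHD particle by particle. In almost every smooth trap, GHD holds at all times up to $e^{cN}$ and fails before $e^{CN}$. Local relaxation is not assumed, and no time average is taken.**

## 1 Introduction

Generalized hydrodynamics describes an integrable gas by a local equilibrium state that varies in space and time [2–4]. For hardcore bosons, Granet [1] derived this description from the microscopic dynamics by expanding the state in plane waves localized in boxes, called wavelets. That derivation concerns zero external potential and times of order one in hydrodynamic units. Local relaxation is examined there through an interference argument for the density two-point function, and traps are treated numerically.

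In a trap, as in the quantum Newton cradle [5], the gas is followed over many oscillations, so one needs to know how long GHD lasts. The discreteness of the spectrum is resolved after about $N$ oscillations. On the free ring of [1], GHD does fail at that point, because every state revives exactly.

We show that a trapped gas obeys GHD for much longer. There are three results.

(i) In an anharmonic trap, GHD and local relaxation hold uniformly for $t\le N^K$, for every $K$ (Theorem 1). The error is the trace distance between the local bosonic density matrix and the generalized Gibbs state, integrated over position. It therefore controls all bounded local observables.

(ii) The observation of [1] that conserved charges obey GHD without a large number of particles extends to traps and to these times (Theorem 2).

(iii) For almost every smooth trap, the first time at which GHD fails is $e^{\Theta(N)}$ (Theorem 3). The trap is drawn once and does not depend on $N$.

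Let us compare with earlier work. At fixed time, GHD for macroscopic one-body observables is the semiclassical limit of the Wigner function [6], and late-time relaxation in traps was studied in [7, 8]. Egorov's theorem justifies this limit for integrable motion up to a small power of $N$ [9]. Wave packets that are narrow in energy revive at times of order $N$ [10]. Anantharaman, Fermanian-Kammerer and Macià [11] treat arbitrarily long time scales, but after averaging over time.

For free lattice fermions, Gluza, Eisert and Farrelly [12] prove local equilibration up to times linear in the system size. We share with them the use of exponential sums. Riddell, Pagliaroli and Alhambra [13] bound the *average* spacing between recurrences, which does not exclude an early one. Kotowski and Oszmaniec [14] bound first recurrence times of finite quantum systems, with lower bounds for random Hamiltonians. In our problem all the levels, for all $N$, come from one smooth function, and the independence that they need must be proved.

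Section 2 defines the model and the initial states. Section 3 passes to the energy eigenbasis, and Section 4 treats reduced density matrices. Section 5 proves (i) and (ii), and Section 6 proves (iii).

## 2 Problem setting

### 2.1 Hardcore bosons in a trap

Let $\tau$, $\Lambda$ and $1/\kappa$ be the time scale, momentum scale and box length of [1]. We measure time in units of $\tau$, length in units of $\tau\Lambda$ and energy in units of $\Lambda^2$. Two parameters remain, $\hbar=1/(\tau\Lambda^2)$ and the box length $\ell=1/(\tau\kappa\Lambda)$. The hydrodynamic limit of [1] becomes

$$\hbar\to0,\qquad \ell\to0,\qquad \hbar/\ell^2\to0. \tag{1}$$

It covers both the Euler limit and the short-time, high-momentum limit. We let $1/\hbar$ run through the integers.

A *trap* is a smooth function $V$ on $\mathbb R$ that equals a polynomial outside a compact set, tends to $+\infty$ at both ends, and has exactly one critical point $x_0$. Multiplication by $\prod_{i<j}\operatorname{sgn}(x_i-x_j)$ maps hardcore bosons to free fermions [15], with

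$$h=-\hbar^2\partial_x^2+V(x),\qquad U_t=e^{-ith/\hbar}.$$

For a trace-class operator $0\le\gamma\le1$, let $\varrho[\gamma]$ be the bosonic image of the number-conserving Gaussian fermionic state with one-body density matrix $\gamma$. It evolves into $\varrho[\gamma_t]$, where $\gamma_t=U_t\gamma U_t^*$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

### 2.2 Wavelet representation

For $\alpha=(b,j)\in\mathbb Z^2$, set

$$w_\alpha(x)=\ell^{-1/2}e^{i\lambda_\alpha x/\hbar}\,\mathbf 1_{[b\ell,(b+1)\ell)}(x),\qquad \lambda_\alpha=2\pi\hbar j/\ell .$$

A *wavelet state* is $\varrho[\gamma]$ with $\gamma$ the projector onto finitely many $w_\alpha$.

The *cell* of $\alpha$ is the phase-space rectangle of sides $\ell$ and $2\pi\hbar/\ell$ centred at $z_\alpha=((b+\frac12)\ell,\lambda_\alpha)$. For $a\in L^1(\mathbb R^2)$, let $a_\alpha$ be its average over this cell, and put

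$$\gamma^a=\sum_\alpha a_\alpha|w_\alpha\rangle\langle w_\alpha|,\qquad\text{so that}\qquad 2\pi\hbar\|\gamma^a\|_1\le\|a\|_{L^1}. \tag{2}$$

### 2.3 Out-of-equilibrium protocol

Fix a nonzero measurable filling function $\nu:\mathbb R^2\to[0,1]$ with compact support. The initial root density is $\nu/2\pi$. We allow two kinds of initial states $\varrho[\gamma]$.

- *Regular states* satisfy $\hbar\|\gamma-\gamma^\nu\|_1\to0$.
- *Sampled states* are wavelet states in which each $\alpha$ is occupied independently with probability $\nu_\alpha$. Statements about them hold almost surely, for the individual pure states.

In both cases $N=\operatorname{tr}\gamma$ satisfies $2\pi\hbar N\to\int\nu$, so $N\asymp1/\hbar$.

The wavelet state that fills the cells centred in a bounded region with boundary of measure zero is regular. So is the ground state at chemical potential $\mu$ in any confining polynomial potential $\tilde V$, for example a double well. Here $\nu=\mathbf 1_{\lambda^2+\tilde V\le\mu}$, and regularity follows from Lemma 1 below by smoothing the Fermi step and using Weyl's law.

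## 3 Dynamics in the energy eigenbasis

### 3.1 Semiclassical input

Let $\mathcal H=\lambda^2+V(x)$. On the orbit of energy $E>V(x_0)$, with turning points $x_\pm$, define

$$p=\sqrt{E-V},\qquad I=\frac1\pi\int_{x_-}^{x_+}p\,dx,\qquad T=\int_{x_-}^{x_+}\frac{dx}p,\qquad S(x,I)=\int_{x_-}^xp\,dy .$$

The frequency is $\omega(I)=E'(I)=2\pi/T$. The point $(x,\pm p)$ has angle $\pm\theta(x,I)$, where $\theta(x,I)=\partial_IS$. In the coordinates $(I,\theta)$ the classical flow is $\theta\mapsto\theta+\omega(I)t$.

Let $E_n$ and $\varphi_n$, $n\ge0$, be the eigenvalues and real normalized eigenfunctions of $h$. Put $I_n=\hbar(n+\frac12)$. We use three standard facts. The first two are uniform for $I_n$ in compact subsets of $(0,\infty)$.

**(F1) Bohr–Sommerfeld rule [16].** There are smooth functions $g_j$ such that, for every $r$,
$$E_n=E(I_n)+\sum_{2\le j<r}\hbar^jg_j(I_n)+O(\hbar^r).$$

**(F2) WKB approximation [17, 18].** Fix $\delta>0$. On $\{V\le E_n-\delta\}$, up to a constant factor $1+o(1)$,
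$$\varphi_n=(2Tp)^{-1/2}\sum_\pm e^{\pm i(S(x,I_n)/\hbar-\pi/4)}+O(\hbar).$$
On bounded subsets of $\{V\ge E_n+\delta\}$, both $\varphi_n$ and $\varphi_n'$ are $O(\hbar^\infty)$. Since $\int dx/(Tp)=1$, the mass of $\varphi_n$ in $\{V>E_n-\delta\}$ is $O(\sqrt\delta)+o(1)$.

**(F3) Weyl calculus [18].** For smooth compactly supported $a,b,\zeta$, the Weyl quantization satisfies
$$\|\mathrm{Op}(a)\|\le\sup|a|+o(1),\qquad 2\pi\hbar\|\mathrm{Op}(a)\|_2^2=\|a\|_{L^2}^2,\qquad \zeta(h)=\mathrm{Op}(\zeta(\mathcal H))+O(\hbar^2),$$
$$\mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}\big(ab+\tfrac{\hbar}{2i}\{a,b\}\big)+O(\hbar^2),\qquad \tfrac i\hbar[h,\mathrm{Op}(a)]=\mathrm{Op}(\{\mathcal H,a\})+O(\hbar^2).$$
The remainders are Weyl operators controlled by finitely many derivatives of the symbols. Their bounds in trace norm are larger by a factor $O(1/\hbar)$.

We write

$$\Omega_{n,m}=\frac{E_{n+m}-E_n}{\hbar}=m\,\omega(I_n)+O(\hbar). \tag{3}$$

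### 3.2 Change of basis

**Lemma 1 (Wavelets).** *Let $a\in C_c^\infty(\mathbb R^2)$. Then $\mathrm{Op}(a)w_\alpha=a(z_\alpha)w_\alpha+o(1)$ uniformly for bounded $z_\alpha$, and $\hbar\|\gamma^a-\mathrm{Op}(a)\|_1\to0$.*

*Proof.* The wavelet has position width $\ell\to0$. Its momentum distribution is a fixed law rescaled by $\hbar/\ell\to0$. So each operator $\mathrm{Op}(e^{i(kx+y\lambda)})$ acts on $w_\alpha$ as the value of its symbol at $z_\alpha$, up to $o(1)$. Integration against the Fourier transform of $a$ gives the first claim.

Expanding the square now gives
$$2\pi\hbar\|\gamma^a-\mathrm{Op}(a)\|_2^2\to(1-2+1)\|a\|_{L^2}^2=0.$$
Choose $b\in C_c^\infty$ equal to $1$ near $\operatorname{supp}a$. Then $\gamma^a=\gamma^a\gamma^b$, and $\mathrm{Op}(a)-\mathrm{Op}(a)\mathrm{Op}(b)$ has trace norm $O(1)$. The second claim follows from $\|XY\|_1\le\|X\|_2\|Y\|_2$. ∎

Applying the lemma to $\zeta(\mathcal H)$ shows that wavelets are concentrated in energy. There is $\delta_\hbar\to0$ such that, uniformly for bounded $z_\alpha$,

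$$v_\alpha:=\mathbf 1\big(|h-\mathcal H(z_\alpha)|\le\delta_\hbar\big)w_\alpha=w_\alpha+o(1). \tag{4}$$

We call $a=A(I)e^{im\theta}$, with $A\in C_c^\infty(0,\infty)$ and $m\in\mathbb Z$, a *mode*. To a mode we associate
$$\hat a=\sum_nA(I_n)|\varphi_{n+m}\rangle\langle\varphi_n| .$$
The next lemma is a form of Heisenberg's correspondence principle. See [19] for a finer version.

**Lemma 2 (Modes).** *For a mode $a$, both $\|\mathrm{Op}(a)-\hat a\|$ and $\hbar\|\mathrm{Op}(a)-\hat a\|_1$ tend to zero.*

*Proof.* Away from the turning points,
$$S(x,I_{n+m})/\hbar=S(x,I_n)/\hbar+m\theta(x,I_n)+O(\hbar). \tag{5}$$
Up to $O(\hbar)$, the operator $\mathrm{Op}(a)$ multiplies a smoothly truncated wave $e^{\pm iS/\hbar}$ by $a(x,\pm p)=A(I_n)e^{\pm im\theta}$. Using (F2), with $\hbar\to0$ and then $\delta\to0$, we obtain $\mathrm{Op}(a)\varphi_n=A(I_n)\varphi_{n+m}+o(1)$ in $L^2$.

Take $\zeta\in C_c^\infty(V(x_0),\infty)$ equal to $1$ near $E(\operatorname{supp}A)$. By (F3) we may replace $\mathrm{Op}(a)$ by $\zeta(h)\mathrm{Op}(a)\zeta(h)$. Its difference from $\hat a$ is a matrix of size $O(1/\hbar)$ whose entries are uniformly $o(1)$.

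These entries are also $O(|n-n'|^{-2})$, because $[h,[h,\mathrm{Op}(a)]]=O(\hbar^2)$ and $|E_n-E_{n'}|\ge c\hbar|n-n'|$. Schur's test gives the first claim, and the bound on the size gives the second. ∎

## 4 Expectation values of local operators

### 4.1 Reduced density matrix

Fix $R>0$. The interval $[x,x+\hbar R]$ has a length of the order of $R$ interparticle distances. Let $J_x:L^2(0,R)\to L^2(\mathbb R)$ be the isometry with $(J_x^*v)(s)=\hbar^{1/2}v(x+\hbar s)$.

The bosonic reduced density matrix of this interval is $\varrho[J_x^*\gamma_tJ_x]$ (compare [20]). Indeed, the signs linking inner to outer particles depend only on the numbers of particles inside and on either side. They cancel in the partial trace, since the state commutes with the total particle number.

We have $\int\|J_x^*v\|^2dx=R\hbar\|v\|^2$. By the singular value decomposition, this gives

$$\int\|J_x^*YJ_x\|_1\,dx\le R\hbar\|Y\|_1 . \tag{6}$$

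The homogeneous generalized Gibbs state with filling $f(\lambda)$ restricts on $[0,R]$ to $\varrho[\Gamma(f)]$, where

$$\Gamma(f)=\int\frac{d\lambda}{2\pi}f(\lambda)|e_\lambda\rangle\langle e_\lambda|,\qquad e_\lambda(s)=e^{i\lambda s},\qquad \|\Gamma(f)\|_1\le\frac R{2\pi}\|f\|_{L^1}. \tag{7}$$

Bounds of the following type are known [21]. We include the short argument.

**Lemma 3.** $\|\varrho[\gamma]-\varrho[\gamma']\|_1\le2\|\gamma-\gamma'\|_1$.

*Proof.* Differentiate Wick's determinants in an orthonormal basis containing a vector $u$. This shows that the derivative of the fermionic Gaussian state in the direction $|u\rangle\langle u|$ is $|1\rangle\langle1|-|0\rangle\langle0|$ on the orbital $u$, tensored with the Gaussian state on $u^\perp$. Its trace norm is $2$. Now diagonalize $\gamma'-\gamma$ and integrate along the segment from $\gamma$ to $\gamma'$. The map to bosons is unitary. ∎

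### 4.2 Fluctuations of sampled states

**Lemma 4.** *For a sampled state, let $X(t)=\int\|J_x^*U_t(\gamma-\gamma^\nu)U_t^*J_x\|_1dx$. Almost surely, $\sup_{0\le t\le t_\hbar}X(t)\to0$ for every sequence $t_\hbar\le e^{o(1/\hbar)}$.*

*Proof.* Write $\gamma-\gamma^\nu=\sum_\alpha(n_\alpha-\nu_\alpha)|w_\alpha\rangle\langle w_\alpha|$, where $n_\alpha$ is the occupation number. The sum has $O(1/\hbar)$ terms. By (4) and (6), we may replace $w_\alpha$ by $v_\alpha$ at a uniform cost $o(1)$. Then $X$ is Lipschitz in $t$ with constant $O(1/\hbar)$.

Put $u_\alpha=J_x^*U_tv_\alpha$. We claim that $\|u_\alpha\|\to0$ uniformly in $\alpha$, $t$ and bounded $x$. The functions $f(s)=\hbar^{1/2}(U_tv_\alpha)(x+\hbar s)$ are bounded in $H^1(\mathbb R)$ and satisfy
$$-f''+\big(V(x+\hbar s)-\mathcal H(z_\alpha)\big)f\to0\quad\text{in }L^2 .$$
Any weak limit is an $L^2(\mathbb R)$ solution of $f''=cf$, so it vanishes. The convergence is strong on $[0,R]$, which proves the claim.

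Given an integer $P$, restrict the integral to $|x|\le P$ and replace $u_\alpha$ by its averages on $P$ equal subintervals of $[0,R]$. The states $U_tv_\alpha$ have bounded potential and kinetic energy. By confinement and Poincaré's inequality, the resulting change in $X$ tends to zero uniformly as $P\to\infty$.

The matrices now have size $P$. By independence, their expected trace norm is at most $\sqrt P\,(\sum_\alpha\|u_\alpha\|^4)^{1/2}$. By Cauchy–Schwarz, the integral of this over $|x|\le P$ is at most $CP\sup\|u_\alpha\|$. Hence $\mathbb EX(t)\to0$ uniformly in $t$.

Changing one $n_\alpha$ changes $X(t)$ by at most $R\hbar$. McDiarmid's inequality gives $\mathbb P(X(t)>\varepsilon)\le e^{-2c/\hbar}$ for small $\hbar$, with $c=c(\varepsilon)>0$. Take a union bound over a grid of spacing $\hbar^2$ in $[0,e^{c/\hbar}]$, and apply the Borel–Cantelli lemma for each rational $\varepsilon$. ∎

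## 5 Hydrodynamic limit

### 5.1 Generalized hydrodynamics

The GHD equation for hardcore bosons in a potential is [4]

$$\partial_t\nu_t+2\lambda\,\partial_x\nu_t=V'(x)\,\partial_\lambda\nu_t .$$

Its solution is $\nu_t(I,\theta)=\nu(I,\theta-\omega(I)t)$. We measure the error of GHD by

$$\Delta_R(t)=\int\big\|\varrho[J_x^*\gamma_tJ_x]-\varrho[\Gamma(\nu_t(x,\cdot))]\big\|_1\,dx . \tag{8}$$

There is no coarse-graining inside the norm. We say that *GHD holds up to $t_\hbar$* if $\sup_{0\le t\le t_\hbar}\Delta_R(t)\to0$ for every $R$.

Fix $I_*$ such that $\operatorname{supp}\nu\subset\{I<I_*\}$.

### 5.2 Local relaxation: a criterion

**Lemma 5.** *Let $t_\hbar\le e^{o(1/\hbar)}$. Suppose that, for every $m\ge1$ and every compact interval $\mathcal I\subset(0,I_*)$ with rational ends,*

$$\sup_{0\le t\le t_\hbar}\Big|\hbar\sum_{I_n\in\mathcal I}e^{-it\Omega_{n,m}}-\int_{\mathcal I}e^{-im\omega(I)t}dI\Big|\to0 . \tag{9}$$

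*Then GHD holds up to $t_\hbar$ for regular and sampled states.*

*Proof.* Condition (9) extends to $m<0$ by conjugation, and it is trivial for $m=0$.

By Lemma 3 it suffices to compare one-body density matrices. We make three replacements, each uniform in $t\le t_\hbar$.

1. Replace $\gamma$ by $\gamma^\nu$, using (6) or Lemma 4.
2. Approximate $\nu$ in $L^1$ by a finite sum of modes supported in $0<I<I_*$, using (2), (6) and (7).
3. For each mode $a$, replace $\gamma^a$ by $\hat a$, using Lemmas 1 and 2.

It remains to compare $\Gamma(a_t(x,\cdot))$, where $a_t=ae^{-im\omega t}$, with

$$\sum_nA(I_n)\,e^{-it\Omega_{n,m}}\,|J_x^*\varphi_{n+m}\rangle\langle J_x^*\varphi_n| . \tag{10}$$

Insert in both a smooth cutoff $\beta(x,I)$ that equals $0$ for $E(I)-V(x)\le\delta$ and $1$ for $E(I)-V(x)\ge2\delta$. By Cauchy–Schwarz and the mass bound in (F2), this costs $O(\delta^{1/4})+o(1)$ in integrated trace norm. We may therefore keep $\delta$ fixed, and $x$ now ranges over a compact set.

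By (F2) and (5), the sum (10) becomes, up to $o(1)$,

$$\hbar\sum_ne^{-it\Omega_{n,m}}\Big[\Phi_0(x,I_n)+\sum_\pm e^{\pm2iS(x,I_n)/\hbar}\,\Phi_\pm(x,I_n)\Big], \tag{11}$$

where
$$\Phi_0=\frac{\beta A}{2Tp}\sum_\pm e^{\pm im\theta}|e_{\pm p}\rangle\langle e_{\pm p}|,\qquad \Phi_\pm=\frac{\beta A}{2Tp}\,e^{\pm i(m\theta-\pi/2)}|e_{\pm p}\rangle\langle e_{\mp p}| .$$
These are continuous, compactly supported functions with values in the trace class.

At fixed $x$ we have $|d\lambda|/2\pi=dI/(2Tp)$. The classical operator is therefore

$$\int e^{-im\omega(I)t}\,\Phi_0(x,I)\,dI . \tag{12}$$

Approximate $\Phi_0$ uniformly by step functions of $I$. Then (9) shows that the $\Phi_0$ term of (11) differs from (12) by $o(1)$, uniformly in $x$ and $t$.

The $\Phi_\pm$ terms vanish whatever the phases $e^{-it\Omega_{n,m}}$ are. By uniform approximation, we may take $\Phi_\pm$ to be a fixed operator times a smooth compactly supported scalar function. On its support, the phase $(S(x,I_n)-S(x,I_{n'}))/\hbar$ has first $x$-derivative at least $c|n-n'|$ in modulus, and second derivative $O(|n-n'|)$. One integration by parts bounds the squared $L^2(dx)$ norm of the term by
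$$C\hbar^2\sum_{n,n'}\frac1{1+|n-n'|}=O\big(\hbar\log\tfrac1\hbar\big).\qquad∎$$

### 5.3 Local relaxation at polynomial times

We call $V$ *anharmonic* if, for every $k\ge1$, the zeros of $\omega^{(k)}$ in $(0,I_*)$ have measure zero.

For $t\gtrsim1/\hbar$, the sum in (9) is no longer a Riemann sum for the integral. We show instead that both are small.

**Lemma 6 (Absence of revivals).** *Fix integers $m,K\ge1$ and a compact interval $\mathcal J\subset(0,\infty)$ on which none of $\omega',\dots,\omega^{(K+1)}$ vanishes. Let $\mathcal N$ be a set of $q$ consecutive levels with $I_n\in\mathcal J$, where $\hbar q^2\to\infty$. Then, uniformly for $0<t\le\hbar^{-K}$,*
$$\Big|\frac1q\sum_{n\in\mathcal N}e^{-it\Omega_{n,m}}\Big|\le\frac C{t\hbar q}+o(1).$$

*Proof.* Apply (F1) with $r=K+2$. It gives $t\Omega_{n,m}=f(n)+O(\hbar)$, where $f(y)=tG(\hbar(y+\frac12))$ and $G=m\omega+O(\hbar)$ together with all derivatives. Thus
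$$|f^{(k)}|\asymp\mu_k:=t\hbar^k,\qquad 1\le k\le K+1 .$$

If $t\le c/\hbar$ with $c$ small, then $f'$ is monotone and $|f'|\le\pi$. The Kusmin–Landau inequality [22, Theorem 2.1] bounds $|\sum e^{if(n)}|$ by $C/\mu_1$, as required.

For later times we use van der Corput's derivative tests [23, Theorems 5.9, 5.11, 5.13]. If $k\ge2$ and $|f^{(k)}|\asymp\mu_k$, they state that
$$\Big|\frac1q\sum e^{if(n)}\Big|\le C\mu_k^{\,s}+C\big(q^{\,4-2^{3-k}}\mu_k\big)^{-s},\qquad s=\frac1{2^k-2}.$$

For $c/\hbar\le t\le\hbar^{-7/4}$, take $k=2$. Then $\mu_2\le\hbar^{1/4}$ and $q^2\mu_2\ge c\hbar q^2\to\infty$.

For $3\le k\le K+1$ and $\hbar^{-k+5/4}\le t\le\hbar^{-k+1/4}$, use the test of order $k$. Then $\mu_k\le\hbar^{1/4}$, the exponent of $q$ is at least $3$, and $q^3\mu_k\ge\hbar^{-1/4}$.

These ranges cover all $t\le\hbar^{-K}$. ∎

**Theorem 1 (Polynomial times).** *Start from a regular or sampled state.*

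*(a) In every trap, GHD holds up to any $t_\hbar=o(1/\hbar)$.*

*(b) In an anharmonic trap, GHD holds up to $\hbar^{-K}$ for every $K$.*

*(c) Every polynomial trap of degree at least $4$ is anharmonic.*

*Proof.* (a) By (3), the difference in (9) is $O(\hbar(1+t))$.

(b) Take $K$ to be an integer. By the proof of (a), we need (9) only for $\hbar^{-1/2}\le t\le\hbar^{-K}$. The zeros of $\omega',\dots,\omega^{(K+1)}$ in $\mathcal I$ form a compact null set. Remove a finite union of intervals of arbitrarily small total length that covers it. On each remaining interval, the sum is $o(1)$ by Lemma 6 and the integral is $O(1/t)$.

(c) For degree $d\ge4$, the function $\omega$ is analytic on $(0,\infty)$ and grows like $I^{(d-2)/(d+2)}$. The exponent lies strictly between $0$ and $1$, so $\omega$ is not a polynomial. Each of its derivatives therefore has isolated zeros. ∎

Part (b) fails on the free ring. On a ring of length $2\pi$ with $V=0$, the operator $U_t$ is a scalar at $t=2\pi/\hbar$, for periodic and for antiperiodic boundary conditions. The initial state returns, while the GHD solution has dephased. In that case $\omega=2\lambda$, so $\omega''\equiv0$.

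### 5.4 Particle content

For $a\in C_c^\infty(\mathbb R^2)$, let $Q(a)$ be the fermionic one-body observable with $\langle Q(a)\rangle_t=\operatorname{tr}(\gamma_t\mathrm{Op}(a))$. When $a=g(x)f(\lambda)$, it is the density of the charge $\sum_jf(\lambda_j)$ smeared with $g$.

**Theorem 2 (Particle by particle).** *Let $V$ be anharmonic, let $K\ge1$ be an integer, and let $a\in C_c^\infty(\mathbb R^2)$. Let $\mathcal K\subset\{I<I_*\}$ be a compact set that avoids the null set on which one of $\lambda,V',\omega',\dots,\omega^{(K+1)}$ vanishes.*

*There is $\varepsilon_\hbar\to0$ with the following property. Take any wavelet state, with any number $N\ge1$ of particles, whose cells are centred in $\mathcal K$. Let $\nu$ be the indicator function of its occupied cells. Then*
$$\sup_{0\le t\le\hbar^{-K}}\Big|\langle Q(a)\rangle_t-\int a\,\nu_t\,\frac{dx\,d\lambda}{2\pi\hbar}\Big|\le\varepsilon_\hbar N .$$

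*Proof.* Both terms are additive over particles, so consider one wavelet $w$ centred at $z\in\mathcal K$. All estimates below are uniform in $z$.

Near the orbits through $\mathcal K$, approximate $a$ uniformly by a finite sum of modes. By (4) and (F3), it suffices to treat one mode. The case $m=0$ follows from Lemmas 1 and 2, and $m<0$ follows from $m>0$ by conjugation.

Let $m\ge1$ and $c_n=\langle\varphi_n,w\rangle$. The same lemmas give $\hat a^*w=\overline{a(z)}\,w+o(1)$. Hence, uniformly in $t$,

$$\langle Q(a)\rangle_t=\sum_nA(I_n)\,\bar c_{n+m}c_n\,e^{it\Omega_{n,m}}+o(1)=a(z)\sum_n|c_n|^2e^{it\Omega_{n,m}}+o(1). \tag{13}$$

Let $\lambda$ be the momentum of $w$. Let $\mathcal J_w$ be the range of the action of $(x,\lambda)$ as $x$ runs over the box. This interval contains $q\sim\ell|V'|/(\hbar\omega)$ levels, and $\hbar q^2\to\infty$ by (1).

For $I_n\in\mathcal J_w$, insert (F2) into $c_n$. The integral has one stationary point, at $p(x,I_n)=|\lambda|$, where $|\partial_x^2S|=|V'|/(2|\lambda|)$. If this point is at distance $\gg\sqrt\hbar$ from the ends of the box, stationary phase gives
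$$|c_n|^2\sim\frac1{2T|\lambda|\ell}\cdot\frac{4\pi\hbar|\lambda|}{|V'|}\sim\frac1q .$$
Since $\ell\gg\sqrt\hbar$, this applies to all but $o(q)$ of these levels. As $\sum|c_n|^2=1$, the weights $|c_n|^2$ are within $o(1)$ in $\ell^1$ of the uniform distribution on them.

The GHD expression is the cell average of $ae^{im\omega t}$. The momentum width of the cell is $O(\hbar/\ell)=o(\ell)$. So this average equals
$$a(z)\,|\mathcal J_w|^{-1}\int_{\mathcal J_w}e^{im\omega(I)t}dI+o(1).$$
For $t\le\hbar^{-1/2}$ it agrees with (13) up to $o(1)$, by (3). For larger $t$ we have $t\hbar q\asymp t\ell\to\infty$. Both expressions then tend to zero, by Lemma 6 and by integration by parts. ∎

## 6 Lifetime in a generic trap

### 6.1 The ensemble of traps

Fix a trap $V_0$, numbers $D,\sigma>0$, and $\chi\in C_c^\infty(-2D,2D)$ equal to $1$ on $[-D,D]$. With independent standard Gaussian variables $\xi_k$, set

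$$V(x)=V_0(x)+\sigma\chi(x)\sum_{k\ge1}e^{-(\log k)^2}\xi_k\sin\frac{k\pi(x+2D)}{4D}. \tag{14}$$

This potential is almost surely smooth, and it does not depend on $\hbar$.

We call $V$ *admissible* if it is a trap with $|x_0|<D$. We then take $I_*$ to be the action of the largest orbit contained in $|x|\le D$. If $V_0$ is uniformly convex with its minimum in $(-D,D)$, the probability of admissibility tends to $1$ as $\sigma\to0$.

Let $\langle F\rangle(I)=T^{-1}\int F\,dx/p$ be the average of $F(x)$ over an orbit. Since it is an average over $\theta$, the map $F\mapsto\langle F\rangle$ is bounded in every $C^r$ norm on compact intervals of $(0,\infty)$.

**Lemma 7 (Smooth perturbations).** *Let $V$ be admissible and let $\mathcal J\subset(0,I_*)$ be a compact interval.*

*(a) For every smooth $f$ supported in $\mathcal J$, there is $F\in C_c^\infty(-D,D)$ with $\langle F\rangle=f$ on $\mathcal J$ and $\|F\|_{C^r}\le C_r\|f\|_{C^{r+1}}$ for all $r$.*

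*(b) There is $r$ such that $\int F\varphi_n^2=\langle F\rangle(I_n)+O(\hbar^2\|F\|_{C^r})$ for all $I_n\in\mathcal J$ and $F\in C_c^\infty(-2D,2D)$.*

*Proof.* (a) We use Abel inversion. Regard $Tf$ as a function of the energy, and put
$$g(v)=\frac1\pi\int_0^\infty(Tf)'(v-u)\,u^{-1/2}du .$$
Take $F=V'g(V)$ for $x>x_0$ and $F=0$ otherwise. This function vanishes near $x_0$. Cut it off smoothly between the largest turning point for $\mathcal J$ and $D$. Then $T\langle F\rangle=\int^Eg(v)(E-v)^{-1/2}dv=Tf$, and the bounds follow from the formula for $g$.

(b) Take $\zeta\in C_c^\infty(V(x_0),\infty)$ equal to $1$ near $E(\mathcal J)$. Integration in $\theta$ gives $G\in C_c^\infty$ with
$$\zeta(\mathcal H)F=\zeta(\mathcal H)\langle F\rangle+\{\mathcal H,G\}.$$
By (F3), up to $O(\hbar^2\|F\|_{C^r})$, the three terms quantize to $\frac12(\zeta(h)F+F\zeta(h))$, a function of $h$, and $\frac i\hbar[h,\mathrm{Op}(G)]$. Take expectations in $\varphi_n$ and use $E_n=E(I_n)+O(\hbar^2)$. ∎

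**Lemma 8.** *Almost every admissible $V$ is anharmonic.*

*Proof.* Fix $k\ge1$ and $I>0$, and consider admissible $V$ with $I<I_*$. The relation $I=\pi^{-1}\int(E-V)_+^{1/2}$ defines $E(I)$ also for nearby potentials. Differentiating it shows that a perturbation $F$ changes $E(I)$ to first order by $\langle F\rangle(I)$. Hence
$$\partial_{\xi_j}\omega^{(k)}(I)=\partial_I^{k+1}\langle\partial_{\xi_j}V\rangle(I).$$

Every $F\in C_c^\infty(-D,D)$ is a $C^\infty$ limit of linear combinations of the $\partial_{\xi_j}V$. By Lemma 7(a), at least one of these derivatives is therefore nonzero.

On a line parallel to the $\xi_j$ axis, the zeros of $\omega^{(k)}(I)$ with nonzero derivative are countable. So $\omega^{(k)}(I)=0$ has probability zero. Fubini's theorem in $I$ completes the proof. ∎

### 6.2 Independence of the phases

Fix $m\ge1$, a set $\mathcal N$ of $q$ levels, an integer $d\ge q$ and a number $B\ge1$. We call $\xi$ *good for $(\mathcal N,d,B)$* if two conditions hold.

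- For $n\in\mathcal N$, each of $E_n$ and $E_{n+m}$ is at distance at least $\hbar^2$ from the rest of the spectrum.
- The Jacobian $(\partial_{\xi_k}\Omega_{n,m})_{n\in\mathcal N,\,k\le d}$ has a right inverse of norm at most $B$.

**Lemma 9 (Large deviations).** *Fix $\varepsilon>0$. For $\hbar$ small enough, uniformly in $(\mathcal N,d,B)$ and in $t\ge B^2d^4\hbar^{-4}$,*
$$\mathbb P\Big(\xi\text{ is good and }\Big|\frac1q\sum_{n\in\mathcal N}e^{-it\Omega_{n,m}}\Big|>\varepsilon\Big)\le16\,e^{-\varepsilon^2q/16}+2d\,e^{-1/(2\hbar^2)} .$$

*Proof.* Condition on the $\xi_k$ with $k>d$. The second term accounts for the event $\max_{k\le d}|\xi_k|>1/\hbar$.

Tile $\mathbb R^d$ by cubes of side $\eta=8\pi Bd^{3/2}/t$. Consider a cube $\mathcal C$ that contains a good point with all coordinates at most $1/\hbar$ in modulus. Its diameter is at most $8\pi\hbar^4/d^2$. So on $\mathcal C$ the Gaussian density varies by a factor of at most $2$, and the spectral gaps stay above $\hbar^2/2$.

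Second-order perturbation theory bounds the Hessian of $\Omega_{n,m}$ on $\mathcal C$ by $C\hbar^{-3}$. Let $\Omega^{\rm lin}$ be the linearization at the good point. On $\mathcal C$,
$$t\,|\Omega_{n,m}-\Omega_n^{\rm lin}|\le Ct\hbar^{-3}d\eta^2\le C\hbar .$$
The event of the lemma, restricted to $\mathcal C$, is thus contained in
$$\mathcal B=\Big\{\xi\in\mathbb R^d:\Big|\frac1q\sum_ne^{-it\Omega_n^{\rm lin}(\xi)}\Big|>\frac\varepsilon2\Big\}.$$

Let $Y$ be the right inverse at the good point, and let $v$ be uniform on $[0,2\pi]^q$. The shift $\xi\mapsto\xi+Yv/t$ adds $v$ to $t\Omega^{\rm lin}$, making the phases independent and uniform. By Hoeffding's inequality, for every $\xi$,
$$\mathbb P_v(\xi+Yv/t\in\mathcal B)\le4e^{-\varepsilon^2q/16}.$$

The shift has length at most $\eta/(4d)$. Let $\mathcal C^+$ be the concentric cube of side $\eta(1+\frac1{2d})$, so that $|\mathcal C^+|\le2|\mathcal C|$. For every $v$,
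$$|\mathcal B\cap\mathcal C|\le\big|\{\xi\in\mathcal C^+:\xi+Yv/t\in\mathcal B\}\big| .$$
Averaging over $v$ gives $|\mathcal B\cap\mathcal C|\le8e^{-\varepsilon^2q/16}|\mathcal C|$. Passing to the Gaussian measure costs a factor $2$, and we sum over the cubes. ∎

From now on $L=\log(1/\hbar)$.

**Lemma 10 (Moving the levels).** *Let $V$ be admissible and let $\mathcal I\subset(0,I_*)$ be a compact interval. For all small $\hbar$, the point $\xi$ is good in both of the following cases.*

*(a) $\mathcal N$ is any set of levels whose actions lie in $\mathcal I$ and are at least $L^{-4}$ apart, $d=\lceil\exp L^{1/3}\rceil$, and $B=1/\hbar$.*

*(b) $\mathcal N=\{n:I_n\in\mathcal I\}$, $d=\lceil\exp L^{1.1}\rceil$, and $B=\exp L^{2.3}$.*

*Proof.* The gap condition follows from (F1). Let $\mathcal J\subset(0,I_*)$ be a compact interval containing $\mathcal I$ in its interior. A perturbation $F$ of $V$ changes $\Omega_{n,m}$ to first order by
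$$\dot\Omega_n[F]=\hbar^{-1}\int F\,(\varphi_{n+m}^2-\varphi_n^2).$$

For $F\in C_c^\infty(-D,D)$, let $\tilde F$ be $\chi$ times its sine series on $(-2D,2D)$, truncated at order $d$. This perturbation is produced by a shift of $(\xi_1,\dots,\xi_d)$ of length at most $Ce^{(\log d)^2}\|F\|_{L^2}$. We will construct functions $F_n$ with

$$\dot\Omega_{n'}[\tilde F_n]=\delta_{nn'}+o(1/q),\qquad n,n'\in\mathcal N. \tag{15}$$

The matrix (15) then has an inverse of norm at most $2$. The Jacobian therefore has a right inverse of norm at most

$$C\sqrt q\;e^{(\log d)^2}\max_n\|F_n\|_{L^2}. \tag{16}$$

(a) Here $q=O(L^4)$. Choose a rescaled bump $f_n$, supported within $L^{-4}/2$ of $I_n$, with $f_n'(I_n)=1/m$. Let $F_n$ be given by Lemma 7(a). Each of its $C^r$ norms is bounded by a power of $L$.

By Lemma 7(b), for some $r$,
$$\dot\Omega_{n'}[F]=m\langle F\rangle'(I_{n'})+O(\hbar\|F\|_{C^r}).$$
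Also $\|F_n-\tilde F_n\|_{C^r}\le L^C/d$. These two estimates give (15). The bound (16) is $\exp O(L^{2/3})\le B$.

(b) We construct $G_n\in C_c^\infty(-D,D)$, for $I_n\in\mathcal J$, such that

$$\int G_n\varphi_{n'}^2=\delta_{nn'}+O(\hbar^\infty)\quad(I_{n'}\in\mathcal J),\qquad\|G_n\|_{H^1}\le\hbar^{-C}. \tag{17}$$

Given these, put $F_n=\hbar\sum_{j\ge1}G_{n+jm}$, summing over levels in $\mathcal J$. Then $\dot\Omega_{n'}[F_n]=\delta_{nn'}+O(\hbar^\infty)$, and
$$\|F_n-\tilde F_n\|_\infty\le\hbar^{-C}d^{-1/2}=O(\hbar^\infty).$$
So (15) holds, and (16) is $\exp O(L^{2.2})\le B$.

The construction adapts the biorthogonality of products of solutions used in inverse spectral theory [24]. Write $\varphi=\varphi_n$ and $[f,g]=fg'-f'g$. Let $\psi$ solve the differential equation $h\psi=E_n\psi$ with
$$(\psi,\psi')=\frac{(-\varphi',\varphi)}{\varphi^2+\varphi'^2}\quad\text{at }x_0 ,$$
so that $[\varphi,\psi]=1$. Put $y=\varphi\psi$. We first show that $y$, $y'$ and $\varphi'\psi'$ are $O(\hbar^{-C})$ on $[-D,D]$.

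Between the turning points, consider $e=\hbar^2f'^2+(E_n-V+\hbar)f^2$ for a nonzero real solution $f$. We have $e'=2\hbar ff'-V'f^2$, so
$$\frac{|e'|}e\le\frac1{\sqrt{E_n-V}}+\frac{|V'|}{E_n-V+\hbar}.$$
The right side has integral $O(L)$. Hence $e$ varies by at most a factor $\hbar^{-C}$. For $f=\varphi$, normalization and (F2) give $\hbar/2\le\int e\le C$. Thus $\hbar^C\le\varphi^2+\varphi'^2\le\hbar^{-C}$ between the turning points. Taking $f=\psi$ then shows that $\psi$ and $\psi'$ are $O(\hbar^{-C})$ there.

For $x\ge x_+$, the function $\varphi^2$ is convex and tends to zero, so it is positive and decreasing. Since $(\psi/\varphi)'=\varphi^{-2}$, we get
$$|y(x)|\le|y(x_+)|+x-x_+ .$$
The ratio $\mu=\varphi'/\varphi\le0$ satisfies $\mu'=(V-E_n)/\hbar^2-\mu^2$. It obeys $|\mu|\le C/\hbar$ on $[x_+,D]$, because otherwise it would blow up within a distance $O(\hbar)$. The identities $y'=1+2\mu y$ and $\varphi'\psi'=\mu(1+\mu y)$ give the remaining bounds. The region $x\le x_-$ is treated in the same way.

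Choose $\chi_1\in C_c^\infty(-D,D)$ equal to $1$ near all the intervals $[x_-,x_+]$ with $I\in\mathcal J$, and set $G_n=2(\chi_1y)'$. The $H^1$ bound in (17) follows from $y''=2\varphi'\psi'+2(V-E_n)y/\hbar^2$.

Let $u=\varphi_{n'}$. Both $u$ and $u'$ are $O(\hbar^\infty)$ on $\operatorname{supp}\chi_1'$, so
$$\int G_nu^2=\int\chi_1\big(u^2y'-(u^2)'y\big)+O(\hbar^\infty).$$
For $n'=n$, the bracket equals $\varphi^2$ and the integral is $1+O(\hbar^\infty)$. For $n'\ne n$, the bracket equals
$$u\psi\,[u,\varphi]+u\varphi\,[u,\psi]=\frac{\hbar^2}{E_{n'}-E_n}\big([u,\varphi][u,\psi]\big)' .$$
Integrate by parts. On $\operatorname{supp}\chi_1'$ we have
$$[u,\varphi][u,\psi]=u^2\varphi'\psi'-uu'y'+u'^2y=O(\hbar^\infty).$$
This proves (17). ∎

### 6.3 Exponential lifetime

Let $\bar\nu$ be the average of $\nu$ over the classical orbits. The filling $\nu$ is stationary if $\nu=\bar\nu$ almost everywhere. For fixed $R$, define the lifetime
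$$t_\varepsilon=\inf\{t\ge0:\Delta_R(t)>\varepsilon\}.$$

**Theorem 3 (Lifetime of GHD).** *For almost every admissible trap (14), the following holds for every $\nu$ supported in $\{I<I_*\}$ and for regular or sampled initial states.*

*(a) GHD holds up to any $t_\hbar\le e^{o(N)}$.*

*(b) If $\nu$ is not stationary, then for every $R$ and every sufficiently small $\varepsilon>0$ there are $c,C>0$ such that, for all large $N$,*
$$e^{cN}\le t_\varepsilon\le e^{CN}.$$

*Proof.* (a) We verify (9). Fix $m$, a rational interval $\mathcal I$ and a rational $\varepsilon>0$, and consider admissible $V$ with $\mathcal I\subset(0,I_*)$.

By Lemma 8 and the proof of Theorem 1, condition (9) holds for $t\le\hbar^{-7}$. At later times the integral in (9) is $o(1)$, since $\omega'\ne0$ almost everywhere. It remains to bound the sum. Because $\Omega_{n,m}=O(1)$, it suffices to do so on a time grid of spacing $\hbar$.

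For $\hbar^{-7}\le t\le\exp L^{5/2}$, split the levels of $\mathcal I$ into residue classes modulo $\lceil1/(\hbar L^3)\rceil$. Each class has $q\asymp L^3$ elements, with actions at least $L^{-3}$ apart. With the parameters of Lemma 10(a), the threshold in Lemma 9 is $\hbar^{-6-o(1)}$. Consider the event that, for some class and some grid time, $\xi$ is good and the average exceeds $\varepsilon$. Its probability is at most
$$C\hbar^{-2}\exp\big(L^{5/2}-c_1L^3\big),\qquad c_1>0 .$$

For $\exp L^{5/2}\le t\le e^{c_2/\hbar}$, with $c_2=\varepsilon^2|\mathcal I|/32$, use all the levels of $\mathcal I$ at once. With the parameters of Lemma 10(b), the threshold in Lemma 9 lies below $\exp L^{5/2}$. Now $q=|\mathcal I|/\hbar+O(1)$, so the corresponding probability is at most $C\hbar^{-1}e^{-c_2/\hbar}$.

Both bounds are summable over $1/\hbar\in\mathbb N$. Almost surely, only finitely many of these events occur. By Lemma 10, $\xi$ is good for all small $\hbar$. Hence
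$$\limsup_{\hbar\to0}\ \sup_{\hbar^{-7}\le t\le e^{c_2/\hbar}}\Big|\hbar\sum_{I_n\in\mathcal I}e^{-it\Omega_{n,m}}\Big|\le\varepsilon|\mathcal I| .$$
There are countably many choices of $(m,\mathcal I,\varepsilon)$. So, almost surely, (9) holds for every $t_\hbar\le e^{o(1/\hbar)}$, and Lemma 5 applies.

(b) If the lower bound failed, we would have $t_\varepsilon+1\le e^{o(N)}$ along a subsequence. This contradicts (a).

For the upper bound we use the usual recurrence argument. Set
$$\varepsilon_0=\int\big\|\varrho[\Gamma(\nu(x,\cdot))]-\varrho[\Gamma(\bar\nu(x,\cdot))]\big\|_1dx .$$
For compactly supported $f$, the kernel of $\Gamma(f)$ is an entire function of $s-s'$, so it determines $f$. Hence $\varepsilon_0>0$. Formula (12), the Riemann–Lebesgue lemma and approximation by modes give

$$\int\|\Gamma(\nu_t(x,\cdot))-\Gamma(\bar\nu(x,\cdot))\|_1\,dx\to0\qquad(t\to\infty). \tag{18}$$

Let $\Pi=\mathbf 1(h\le E(I_*))$. Its rank is $O(N)$, and $\hbar\|\gamma-\Pi\gamma\Pi\|_1\to0$ by (4). Given an integer $P$, Dirichlet's approximation theorem provides an integer $1\le j\le P^{\operatorname{rank}\Pi}$ such that $t=j/\hbar$ satisfies $\|(U_t-1)\Pi\|\le2\pi/P$. At this time,
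$$\hbar\|\gamma_t-\gamma\|_1\le C/P+o(1).$$

Combine this with (6), (18), Lemma 3 and $\Delta_R(0)\to0$. We obtain
$$\Delta_R(t)\ge\varepsilon_0-C/P-o(1).$$
For $\varepsilon<\varepsilon_0$ and a large fixed $P$, the right side exceeds $\varepsilon$, while $t\le e^{CN}$. ∎

## 7 Summary and discussion

We have proved GHD with its force term, together with local relaxation in trace norm, for hardcore bosons in a single-well trap. Lemma 5 reduces both statements to the dephasing of the frequencies $\Omega_{n,m}$. On the free ring these frequencies form an arithmetic progression, and they rephase after a time of order $N$. In an anharmonic trap, successive derivatives of the classical frequency prevent rephasing on successive polynomial time scales. In a generic trap, GHD survives for a time exponential in $N$, which is the order of the recurrence time.

The results have several limits. The error (8) is integrated over position, and we have not obtained a convergence rate. For a specified trap such as $x^4$, we prove a superpolynomial lifetime but not an exponential one. The constants $c$ and $C$ in Theorem 3 are not shown to match. Evolution in several wells, where tunnelling brings in another exponential time scale, and finite coupling are not treated.
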